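# On the pollution of energies in discretizations of the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fine a mesh must be for the standard Galerkin finite element method of fixed degree $p$ to distribute energy correctly in a Helmholtz problem at large wavenumber $k$. We consider the energy in a subdomain and the power absorbed by part of the boundary, for a diffuse source and averaged over a frequency band. The known condition for an accurate field is that $k(kh)^{2p}$ be small. We show that on arbitrary quasi-uniform meshes of a polygon or polyhedron these energies are accurate as soon as $k(kh)^{4p}\log^2k$ is small. This is sharp up to the logarithm: if $k(kh)^{4p}\to\infty$, there are meshes for which the computed transmitted power tends to zero. On block-structured meshes the energies are free of pollution, and $O(k^d)$ unknowns suffice. No stability estimate for the continuous or the discrete problem is assumed.

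## 1 Introduction

Time-harmonic acoustic waves in a homogeneous medium are described by the Helmholtz equation
$$-\Delta u-k^2u=0 .$$
When it is discretized in $d$ dimensions by finite elements of fixed degree $p$ and mesh size $h$, two requirements arise for large $k$:

(I) The wave must be resolved. This asks for small $kh$, that is, for $N\sim k^d$ unknowns.

(II) A phase error of size $(kh)^{2p}$ per wavelength accumulates across the domain. Controlling this "pollution" asks for small $k(kh)^{2p}$, that is, for $N\sim k^{d+d/(2p)}$ unknowns.

In many applications at high frequency, such as room acoustics and noise transmission, the phase is of no interest. One wants to know where the energy goes, averaged over a band of frequencies and a region of source positions. The following example suggests that (II) is then too demanding.

**Example 1.1.** The solution of
$$-u''-k^2u=0\ \text{ in }(0,1),\qquad -u'(0)-iku(0)=1,\qquad u'(1)-iku(1)=0$$
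has $u(1)=\frac{i}{2k}e^{ik}$. On a uniform mesh, the Galerkin solution has $u_N(1)=\frac i{2k}e^{ik_h}(1+O((kh)^{2p}))$, where $k-k_h\sim k(kh)^{2p}$ (see [1] and Section 7.1). For fixed small $kh$ and growing $k$, the value $u_N(1)$ loses all accuracy, whereas $|u_N(1)|^2$ stays accurate. ∎

The example relies on translation invariance. On an unstructured mesh the discretization error acts like a rough medium of contrast $(kh)^{2p}$, which can deflect, reflect and trap waves. Once (II) is violated, this medium is no longer a small perturbation of the problem.

The present paper shows that averaged energies nevertheless remain correct far beyond (II), and it locates the point at which they fail:

| Quantity | Meshes | Must be small | Unknowns |
|---|---|---|---|
| field (known) | general | $k(kh)^{2p}$ | $k^{d+d/(2p)}$ |
| averaged energies | general | $k(kh)^{4p}\log^2k$ | $k^{d+d/(4p)}(\log k)^{d/(2p)}$ |
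| averaged energies | block-structured | $kh$ | $k^d$ |

The exponent $4p$ cannot be improved.

### 1.1 Earlier work

Condition (II) goes back to Ihlenburg and Babuška [15]. For nontrapping problems with enough regularity, its sufficiency on general meshes is proved in [9, 12]; see the survey [13]. Outside this regime the discrete problem can be singular [4, 5].

Pollution of the field cannot be removed by modifying a nine-point stencil [2]. It can be removed by taking $p\sim\log k$, as shown by Melenk and Sauter [20] and, for polygons, by Esterhazy and Melenk [11]; see [14] for a recent extension. These results assume a polynomial bound on the solution operator.

Closest to our question is the work of Markowich, Pietra and Pohl [19]; see also [3]. Using Wigner measures, they showed for time-dependent Schrödinger-type equations on uniform grids that quadratic observables need weaker mesh conditions than the wave function. Smoothly graded one-dimensional grids are treated in [18]. In these works the scheme has a smooth symbol. Our result for block-structured meshes carries their idea over to boundary value problems with mesh interfaces. An unstructured mesh has no smooth symbol, and a different argument is required.

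A medium of contrast $\varepsilon$ is expected to scatter after about $\varepsilon^{-2}$ wavelengths. This scale is familiar from random media [10, 22] and from one-dimensional spectral theory [6]. With $\varepsilon=(kh)^{2p}$ it explains the exponent $4p$.

### 1.2 Scope of the article

Section 2 states the results. Section 3 shows that Galerkin solutions are stable in the mean over frequencies, with no pollution condition. Section 4 bounds the change of direction of waves in a weakly perturbed medium, and Section 5 applies this bound to Galerkin solutions. Section 6 treats the boundary conditions and completes the convergence proof. Section 7 proves sharpness.

The results concern averaged quantities. We make no claim for a single frequency, and we do not obtain convergence rates.

### 1.3 Some notation

The $L^2$ inner product $(\cdot,\cdot)$ is linear in its first argument, and $\langle x\rangle=(1+|x|^2)^{1/2}$. On $\mathbb R^d$ we write $D=-i\nabla$ and $H_0=-\Delta$. The multiplier $a(D)$ has the convolution kernel $\check a$. The trace norm and the Hilbert–Schmidt norm are $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$.

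We identify an operator with its kernel and set $\|A\|_*=\|A\|_{W^{n_0,1}(\mathbb R^{2d})}$ for a large fixed $n_0$. A partition of unity on unit cubes and Fourier series give
$$A=\sum_jc_j(\cdot,f_j')f_j,\qquad \sum_j|c_j|\le C\|A\|_* . \tag{1.1}$$
Here $f_j,f_j'$ have $H^2$-norm at most one, and $f_j\otimes f_j'$ is supported in a set of bounded diameter that meets the support of $A$. In particular $\|A\|_{\rm tr}\le C\|A\|_*$.

Constants $c,C>0$ do not depend on $k$ and $h$. A bound containing an unspecified exponent $n$ is meant for every $n$, with $C=C_n$.

### 1.4 A model problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polygon or polyhedron. Each face belongs to one of $\Gamma_D$, $\Gamma_N$, $\Gamma_R$, and $\Gamma_R\neq\emptyset$. For $\kappa>0$ we consider
$$-\Delta u-\kappa^2u=0\ \text{in }\Omega,\quad u=0\ \text{on }\Gamma_D,\quad \partial_nu=0\ \text{on }\Gamma_N,\quad \partial_nu-i\kappa u=g\ \text{on }\Gamma_R .$$
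For $\Gamma_R=\partial\Omega$ this is the model problem of [11], up to the sign of $\kappa$. In general, rays may be trapped.

The meshes are regular, shape-regular and quasi-uniform with fixed constants. They consist of simplices with the local space $\mathcal P_p$ or of parallelepipeds with $\mathcal Q_p$. Let $V_N\subset H^1_D=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$ be the finite element space. The Galerkin solution $S_\kappa g\in V_N$ is defined by
$$B_\kappa(S_\kappa g,v)=(g,v)_{\Gamma_R}\quad\forall v\in V_N,\qquad B_\kappa(u,v)=(\nabla u,\nabla v)-\kappa^2(u,v)-i\kappa(u,v)_{\Gamma_R}.$$
It exists for all but finitely many $\kappa$.

We use the standard properties of the nodal interpolant $I$. On each element $K$, for $1\le j\le p$, smooth $\theta$ and $v\in V_N$,
$$\|z-Iz\|_{H^1(K)}\le Ch^j\|z\|_{H^{j+1}(K)},\qquad \|\theta v-I(\theta v)\|_{H^1(K)}\le Ch\|\nabla\theta\|_{W^{1,\infty}(K)}\|v\|_{H^1(K)}. \tag{1.2}$$
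The exact solution is included as the case $h=0$, with $V_N=H^1_D$ and $I=\mathrm{Id}$.

## 2 Setting and main results

Fix a relatively open source region $\Gamma_0\subset\Gamma_R$ whose relative boundary has surface measure zero. Let $(g_j)$ be an orthonormal basis of $L^2(\Gamma_0)$. Fix a frequency window $0\le w\in C_c(0,\infty)$ and a smooth function $\chi\ge0$ that vanishes near $\overline{\Gamma_0}$. The *energy* and the *absorbed power* are
$$\mathcal E_N=\frac{2}{\pi k^d}\int w\Big(\frac\kappa k\Big)\kappa^2\sum_j\int_\Omega\chi|S_\kappa g_j|^2\,d\kappa,\qquad
\mathcal P_N=\frac{2}{\pi k^d}\int w\Big(\frac\kappa k\Big)\kappa^2\sum_j\int_{\Gamma_R}\chi|S_\kappa g_j|^2\,d\kappa .$$
The sum over $j$ is the expectation for white noise on $\Gamma_0$. Equivalently, it is the integral over the position of a point source in $\Gamma_0$. For the exact solution we write $\mathcal E$ and $\mathcal P$.

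Geometric optics predicts the following values. For almost every $(x,\omega)\in\Omega\times S^{d-1}$, the billiard trajectory from $x$ in the direction $-\omega$ hits faces at points $y_1,y_2,\dots$ with angles of incidence $\alpha_1,\alpha_2,\dots$. Set
$$\mathsf r_j=\Big(\frac{1-\cos\alpha_j}{1+\cos\alpha_j}\Big)^2\ \text{ if }y_j\in\Gamma_R,\qquad \mathsf r_j=1\ \text{ otherwise},$$
$$\mathcal I(x,\omega)=\sum_{n\ge1}1_{\Gamma_0}(y_n)(1-\mathsf r_n)\prod_{j<n}\mathsf r_j .$$
With $c_w=(2\pi)^{-d}\int w(r)r^{d-1}dr$, put
$$\mathcal E_\infty=c_w\int_\Omega\chi\int_{S^{d-1}}\mathcal I\,d\omega\,dx,\qquad
\mathcal P_\infty=c_w\int_{\Gamma_R}\chi\int_{\omega\cdot n>0}(\omega\cdot n)(1-\mathsf r)\,\mathcal I\,d\omega\,dS,$$
where $\mathsf r$ is the reflection coefficient for $\cos\alpha=\omega\cdot n$.

We call a family of meshes *block-structured* if there is a fixed partition of $\Omega$ into finitely many convex polytopes $\Omega^{(i)}$ with the following property. At distance more than $Ch$ from $\partial\Omega^{(i)}$, the mesh in $\Omega^{(i)}$ agrees with a mesh of $\mathbb R^d$ of the same kind that is periodic under a lattice with basis vectors of length at most $Ch$. The uniform (Freudenthal) refinements of any coarse triangulation are an example.

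**Theorem 2.1.** *Consider a sequence of wavenumbers and meshes with $k\to\infty$ and $kh\to0$. Assume one of the following:*

*(A) $k(kh)^{4p}\log^2k\to0$;*

*(B) the meshes are block-structured, or $h=0$.*

*Then $\mathcal P_N\to\mathcal P_\infty$. If almost every billiard trajectory meets $\Gamma_R$, in particular if $\Gamma_R=\partial\Omega$, then also $\mathcal E_N\to\mathcal E_\infty$.*

The proof is completed in Section 6.

**Corollary 2.2.** *For every $\eta>0$ there are $c,k_0>0$ such that $|\mathcal P_N-\mathcal P|\le\eta$ whenever $k\ge k_0$ and $k(kh)^{4p}\log^2k\le c$. For a block-structured family, the last condition can be replaced by $kh\le c$. The same holds for $\mathcal E_N-\mathcal E$ if almost every trajectory meets $\Gamma_R$.*

*Proof.* A sequence of counterexamples with $c\to0$ and $k\to\infty$ would contradict Theorem 2.1, applied to the discrete and to the exact solutions. ∎

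**Theorem 2.3 (sharpness).** *Let $\Omega=(0,1)^d$ and $\Gamma_R=\partial\Omega$, and let $\Gamma_0$ be the face $x_1=0$. Let $w\ne0$, and let $\chi|_{\partial\Omega}\neq0$ be supported in the face $x_1=1$. Suppose that $1/h\in\mathbb N$, $kh\to0$ and $k(kh)^{4p}\to\infty$. Then some of the $x_1$-intervals of the uniform Cartesian mesh of size $h$ can be bisected in such a way that*
$$\mathcal P_N\to0,\qquad\text{whereas}\qquad \mathcal P\to\mathcal P_\infty>0 .$$

The proof is given in Section 7.

**Remark 2.4.**

1. For linear elements in three dimensions, (II) calls for $k^{9/2}$ unknowns. Condition (A) calls for $k^{15/4}(\log k)^{3/2}$, and (B) for $k^3$.
2. The statement on $\mathcal P_N$ holds in every polyhedral geometry, however large the norm of the solution operator may be.
3. One random datum is enough to compute $\mathcal P_N$. Indeed, $\mathcal P_N$ is the trace of a nonnegative operator $X$ on $L^2(\Gamma_0)$. Since $\kappa\|S_\kappa g\|_{\Gamma_R}\le\|g\|_{\Gamma_R}$, we have $\|X\|\le Ck^{1-d}$. For Gaussian white noise $g$, the variable $(Xg,g)$ therefore has mean $\mathcal P_N$ and variance $O(k^{1-d}\mathcal P_N)$.

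## 3 Stability in the mean

From now on we measure lengths in units of $1/k$. The domain becomes $\Omega_k=k\Omega$, and we keep the symbols $V_N$, $B_\kappa$, $S_\kappa$. The wavenumber $\kappa$ ranges over a fixed compact interval $J\subset(0,\infty)$ containing $\operatorname{supp}w$. We write
$$\tau=kh\ \text{ (the new mesh size)},\qquad \varepsilon=\tau^{2p},\qquad \varphi_k=\varphi(\cdot/k).$$
Functions on $\Omega_k$ are extended by zero. The form $B_\kappa$ is bounded on $H^1(\Omega_k)$ uniformly in $k$. In this section only $\tau\to0$ is used.

### 3.1 Ensembles of solutions

Let $\Sigma\subset\partial\Omega$ be closed. An *ensemble with sources in $\Sigma$* is, for each $k$, a measure on pairs $(\kappa,u)\in J\times V_N$, with integral $\mathbb E$, such that
$$B_\kappa(u,v)=0\quad\text{for all }v\in V_N\text{ that vanish on }k\Sigma, \tag{3.1}$$
$$\mathbb E|\ell(u)|^2\le C\|\ell\|^2\quad\text{for all linear functionals }\ell\text{ on }(V_N,\|\cdot\|_{H^1}). \tag{3.2}$$
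Multiplying the measure by a bounded nonnegative function of $\kappa$ gives another ensemble.

We note three consequences. First, (3.2) extends to functionals $\ell_\kappa$ that depend on $\kappa$, with $\|\ell\|$ replaced by $\sup_\kappa(\|\ell_\kappa\|+\|\partial_\kappa\ell_\kappa\|)$. This follows from $|\ell_\kappa(u)|\le|\ell_{\kappa_0}(u)|+\int_J|\partial_s\ell_s(u)|\,ds$.

Second, the singular value decomposition gives
$$\mathbb E|(u,Au)|\le C\|A\|_{\rm tr},\qquad \mathbb E\|Au\|^2\le C\|A\|_{\rm HS}^2 . \tag{3.3}$$

Third, suppose that $Au$ vanishes on $k\Gamma_D$ and within distance one of $k\Sigma$. Then $B_\kappa(u,Au)=B_\kappa(u,Au-IAu)$, so (1.1) and (1.2) give
$$\mathbb E|B_\kappa(u,Au)|\le C\tau\|A\|_* . \tag{3.4}$$
The same holds if $A$ is a polynomial in $\kappa$, with the norms of its coefficients on the right.

Let $(g_j)$ now be an orthonormal basis of $L^2(k\Gamma_0)$, and define
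$$\mathbb E_0F=\frac2\pi\int w(\kappa)\kappa^2\sum_jF(\kappa,S_\kappa g_j)\,d\kappa .$$
By scaling,
$$\mathcal E_N=k^{-d}\,\mathbb E_0\int_{\Omega_k}\chi_k|u|^2,\qquad \mathcal P_N=k^{1-d}\,\mathbb E_0\int_{k\Gamma_R}\chi_k|u|^2 . \tag{3.5}$$

If the discrete problem is singular at some $\kappa>0$, its kernel consists of functions that vanish on $k\Gamma_R$. These are discrete eigenfunctions of the form $(\nabla u,\nabla v)$. Let $(e_i)$ be the union of $L^2$-orthonormal bases of these kernels, with wavenumbers $\kappa_i$. Define $\mathbb E_1$ like $\mathbb E_0$, with $\Gamma_R\setminus\Gamma_0$ in place of $\Gamma_0$ and with the additional term $\sum_iw(\kappa_i)F(\kappa_i,e_i)$.

The next lemma is a form of the fluctuation–dissipation relation.

**Lemma 3.1.** *$\mathbb E_0$ and $\mathbb E_1$ are ensembles with sources in $\overline{\Gamma_0}$ and $\overline{\Gamma_R\setminus\Gamma_0}$, respectively. For $f\in C_c^\infty(\mathbb R^d)$,*
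$$(\mathbb E_0+\mathbb E_1)\,|(u,f(\cdot-kx))|^2\to(w(|D|)f,f) \tag{3.6}$$
*locally uniformly in $x\in\Omega$.*

*Proof.* Property (3.1) is clear. For $\operatorname{Im}\kappa>0$ the form is coercive, because
$$\operatorname{Im}\big(\kappa\overline{B_\kappa(v,v)}\big)=\operatorname{Im}\kappa\,(\|\nabla v\|^2+|\kappa|^2\|v\|^2)+|\kappa|^2\|v\|_{k\Gamma_R}^2 .$$
Given $\ell$, let $u_\kappa\in V_N$ solve $B_\kappa(u_\kappa,v)=\overline{\ell(v)}$. Then $\mathcal M(\kappa)=\kappa\ell(u_\kappa)$ is holomorphic with nonnegative imaginary part in the upper half-plane, and $|\mathcal M(i)|\le\|\ell\|^2$. By the Herglotz representation, the measure $d\nu=\frac2\pi\operatorname{Im}\mathcal M(\kappa+i0)\,d\kappa$ satisfies $\int(1+\kappa^2)^{-1}d\nu\le2\|\ell\|^2$.

For nonsingular $\kappa>0$, let $z\in V_N$ solve $B_\kappa(v,z)=\ell(v)$. Then $\ell(S_\kappa g)=(g,z)_{k\Gamma_R}$ and $\ell(u_\kappa)=\overline{B_\kappa(z,z)}$. Hence
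$$\operatorname{Im}\mathcal M(\kappa)=\kappa^2\|z\|^2_{k\Gamma_R}=\kappa^2\sum_g|\ell(S_\kappa g)|^2,$$
where $g$ runs through an orthonormal basis of $L^2(k\Gamma_R)$.

The form $B_\kappa$ is block diagonal with respect to $\operatorname{span}(e_i)$ and its $L^2$-orthogonal complement. The second block is invertible for all $\kappa>0$. The first contributes $\sum_i\kappa|\ell(e_i)|^2/(\kappa_i^2-\kappa^2)$ to $\mathcal M$, and thus the atoms $|\ell(e_i)|^2$ to $\nu$. Therefore
$$(\mathbb E_0+\mathbb E_1)|\ell(u)|^2=\int w\,d\nu,$$
which proves (3.2).

Now let $\ell=(\cdot,f(\cdot-kx))$ and fix $\kappa$ with $\operatorname{Im}\kappa>0$. The function $(H_0-\kappa^2)^{-1}f$ is smooth and decays exponentially. Cutting off its translate near $\partial\Omega_k$ and using coercivity and (1.2), we obtain $\mathcal M(\kappa)\to\kappa((H_0-\kappa^2)^{-1}f,f)$. Pointwise convergence of Herglotz functions implies vague convergence of their measures. This gives (3.6). ∎

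### 3.2 The radiance

A *test symbol* is a real function $a$ with $\check a\in C_c^\infty(\mathbb R^d)$. For real $\varphi\in C_c^\infty(\mathbb R^d)$, let $\operatorname{Op}(\varphi a)$ have the kernel $\varphi(\frac{x+y}2)\check a(x-y)$. It is self-adjoint, and
$$i[H_0,\operatorname{Op}(\varphi a)]=2\operatorname{Op}(\xi\cdot\nabla\varphi\;a). \tag{3.7}$$

By (3.2), the covariance operator of an ensemble is bounded on $L^2$ uniformly in $k$. Its Husimi functions are therefore bounded. Along a subsequence there is thus a Wigner measure [17] with a density $0\le\mu\in L^\infty(\Omega\times\mathbb R^d)$:
$$k^{-d}\,\mathbb E(u,\operatorname{Op}(\varphi_ka)u)\to(2\pi)^{-d}\int_\Omega\int_{\mathbb R^d}\varphi a\mu\,d\xi\,dx .$$
We call $\mu$ the *radiance*. We pass to subsequences without further comment.

**Lemma 3.2.** *The radiance is supported in $|\xi|\in J$. Weighting the ensemble with a continuous function $f(\kappa)$ multiplies it by $f(|\xi|)$. The radiances of $\mathbb E_0$ and $\mathbb E_1$ satisfy $\mu_0+\mu_1=w(|\xi|)$.*

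*Proof.* Denote the radiance for the weight $f$ by $\mu^f$; then $|\mu^f|\le\|f\|_{L^\infty(J)}\mu$. Applying (3.4) to $A=\operatorname{Op}(\varphi_ka)$ with $\varphi\in C_c^\infty(\Omega)$ gives $|\xi|^2\mu^f=\mu^{\kappa^2f}$. Hence $\mu^f=f(|\xi|)\mu$ for polynomials in $\kappa^2$, and the first two claims follow from the Weierstrass theorem.

For the third, integrate (3.6) against $\varphi(x)$. The operator of the form $\int\varphi_k(y)|(u,f(\cdot-y))|^2dy$ differs from $\operatorname{Op}(\varphi_k|\hat f|^2)$ by $O(k^{d-1})$ in $\|\cdot\|_*$. The functions $|\hat f|^2$ span a dense subspace of $L^1$. ∎

### 3.3 A local $H^1$-bound

**Lemma 3.3.** *If $x\in\overline{\Omega_k}$ and $\operatorname{dist}(x,k\Gamma_0)\ge6$, then $\mathbb E_0\|u\|^2_{H^1(B_1(x)\cap\Omega_k)}\le C$.*

*Proof.* Let $U_r=B_r(x)\cap\Omega_k$. For $r\le4$ and $C\tau\le s\le1$ we have the discrete Caccioppoli inequality
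$$\|\nabla u\|_{U_r}\le Cs^{-1}\|u\|_{U_{r+s}} . \tag{3.8}$$
To obtain it, test (3.1) with $I(\theta^2u)$, where $\theta$ is a cutoff on the scale $s$, and take real parts. The interpolation error is treated with inverse estimates and the superapproximation bound [7]
$$\|\theta^2u-I(\theta^2u)\|_{H^1(K)}\le C\tau\big(s^{-1}\|\nabla(\theta u)\|_K+s^{-2}\|u\|_K\big).$$

Cover $U_r$ by $O((\gamma s)^{-d})$ cells of diameter about $\gamma s$ and apply Poincaré's inequality on each. The normalized cell averages are controlled by (3.2), and the gradient by (3.8). For a small fixed $\gamma$, the function $\Psi(r)=\mathbb E_0\|u\|_{U_r}^2$ thus satisfies
$$\Psi(r)\le\tfrac12\Psi(r+s)+Cs^{-d}.$$
Counting dimensions in (3.2) gives $\Psi(4)\le C\tau^{-d}$. We iterate from $r=2$ with $s=j^{-2}$, $1\le j\le\tau^{-1/3}$, and find $\Psi(2)\le C$. If $h=0$, we restrict to finitely many $g_j$, so that $\Psi$ is finite, and iterate indefinitely. The bound does not depend on their number. Now apply (3.8). ∎

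## 4 Waves in a weakly perturbed medium

This section is independent of the finite element method. Fix a shell $\mathcal S=\{r_1\le|\xi|\le r_2\}$ with $r_1>0$. Let $W=1_{\mathcal S}(D)W1_{\mathcal S}(D)$ be self-adjoint on $L^2(\mathbb R^d)$, with
$$|W(x,y)|\le C_n\,\epsilon\,\langle x/L\rangle^{-n}\langle x-y\rangle^{-n},\qquad L^{-1}\le\epsilon\le\epsilon_0 . \tag{4.1}$$
Here $\epsilon_0$ is small in terms of $\mathcal S$ and the $C_n$. Put $H=H_0+W$.

**Proposition 4.1.** *For every bounded Lipschitz function $a$ and $0\le t\le L$,*
$$\|e^{itH}a(D)e^{-itH}-a(D)\|_{\rm HS}\le C\,\epsilon\sqrt L\,\log L\;L^{d/2}.$$

Duhamel's formula gives only $\epsilon L$ in place of $\epsilon\sqrt L\log L$. This gain is what turns $2p$ into $4p$.

### 4.1 Auxiliary results

Fix a unit vector $e$, take it as the last coordinate direction, and write $\xi=(\xi',\xi_d)$. For $R\in[r_1/4,r_1/2]$ and a large constant $\Lambda$, split $\mathcal S$ into a cap, a thin buffer and the rest:
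$$\mathcal S_1=\{\xi_d>0,\ |\xi'|\le R\},\qquad \mathcal S_0=\{\xi_d>0,\ R<|\xi'|\le R+\Lambda\epsilon\},\qquad \mathcal S_2=\mathcal S\setminus(\mathcal S_0\cup\mathcal S_1).$$
We require $\Lambda\epsilon_0\le r_1/4$. Let $P_j=1_{\mathcal S_j}(D)$, $W_{ij}=P_iWP_j$ and $\widetilde H=H_0+W_{11}+W_{22}$.

On $\mathcal S$, the condition $|\xi'|\le3r_1/4$ implies $|\xi_d|>r_1/2$. We may therefore replace the cutoff $\xi_d>0$ by a fixed function in $C_c^\infty(0,\infty)$ that equals one on $[r_1/2,2r_2]$. The sharp cutoffs then involve only $\xi'$, and they commute with $x_d$. Viewed as kernels in $(x_d,y_d)$ with values in the operators on $L^2(\mathbb R^{d-1})$, the $W_{jj}$ consequently satisfy
$$\|W_{jj}(x_d,y_d)\|\le C\epsilon\langle x_d-y_d\rangle^{-n}, \tag{4.2}$$
with $C$ independent of $e$, $R$ and $\Lambda$.

At equal energy, waves in the cap move faster in the direction $e$ than all others. The next lemma uses this through a positive commutator, in the manner of Putnam and Kato [16].

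**Lemma 4.2.** *For sufficiently large $\Lambda$ there are numbers $b(R)$ with $\int b(R)^2dR\le C\epsilon^2L^d$ such that $\|W_{12}\|_{\rm HS}\le Cb(R)$ and*
$$\Big\|\int_s^te^{ir\widetilde H}W_{12}e^{-ir\widetilde H}dr\Big\|_{\rm HS}\le Cb(R)\sqrt{t-s}\qquad(s<t).$$

*Proof.* We work in the Hilbert space of kernels $A(x,y)\in L^2(\mathbb R^{2d})$, expanded in the functions $e^{i\xi\cdot x-i\eta\cdot y}$. Put
$$z=x_d-y_d,\qquad q=\xi_d-\eta_d,\qquad \sigma=\tfrac12(\xi_d+\eta_d),\qquad m=|\eta'|^2-|\xi'|^2,\qquad\Theta=|q|+|m| .$$
The variable $\sigma$ is dual to $z$, while $q$, $m$ and $\Theta$ commute with functions of $z$. The self-adjoint operator $\mathcal LA=[\widetilde H,A]$ equals $\mathcal L_0+\mathcal W$, where
$$\mathcal L_0=2q\sigma-m,\qquad \mathcal WA=[W_{11}+W_{22},A].$$

*Step 1: the geometry.* For $(\xi,\eta)\in\mathcal S_1\times\mathcal S_2$ there are two cases:

(i) $|\eta'|>R+\Lambda\epsilon$. Then $m\ge c(|\eta'|-|\xi'|)\ge c\Lambda\epsilon$.

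(ii) $|\eta'|\le R+\Lambda\epsilon$ and $\eta_d<-r_1/2$. Then $q\ge r_1$.

In both cases $c\Lambda\epsilon\le\Theta\le C$. Define
$$b(R)=\|\Theta^{-1/2}\langle z\rangle W_{12}\| .$$
The smooth cutoff in $\xi_d$ is locally constant on the relevant part of $\mathcal S$, so $zW_{12}=P_1(zW)P_2$. By (i) and (ii), a given pair $(\xi,\eta)$ lies in $\mathcal S_1\times\mathcal S_2$ only for $R$ in a set of measure at most $C\Theta$. Hence
$$\int b(R)^2dR\le C\|\langle z\rangle W\|^2\le C\epsilon^2L^d .$$

*Step 2: a positive symbol.* Choose $g(z)$ comparable to $\langle z\rangle^{-1}$ with $\operatorname{supp}\hat g\subset[-r_1/4,r_1/4]$. Such a function is obtained by convolving $\langle z\rangle^{-1}$ with a nonnegative band-limited Schwartz function. Let $F$ be a bounded primitive of $g^2$.

Let $A=P_1AP_2$. Multiplication by $g$ shifts $\sigma$ by at most $r_1/4$ and leaves $q$ and $m$ unchanged. We claim that, for a bounded function $\gamma(q)>0$,
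$$2q-\gamma(q)(2q\sigma-m)\ge c\,\Theta\quad\text{on the Fourier support of }gA. \tag{4.3}$$
If $q\le0$, we are in case (i) with $\eta_d\ge\xi_d>r_1/2$, so $\sigma\ge r_1/4$ after the shift. Then $\gamma=8/r_1$ works. If $q>0$, a small constant $\gamma$ works in both cases.

*Step 3: a resolvent bound.* For $\alpha>0$ let $A=(\mathcal L-i\alpha)^{-1}W_{12}$. Then $A=P_1AP_2$. Put $\mathsf N=\|\Theta^{1/2}gA\|$ and $b=b(R)$. Testing the equation with $A$ gives
$$\alpha\|A\|^2\le|(W_{12},A)|\le Cb\,\mathsf N . \tag{4.4}$$

We have $|F(z)-F(z')|\le Cg(z)g(z')\langle z-z'\rangle^3$. By (4.2) and Schur's test,
$$\|g\,\mathcal WA\|+\|g^{-1}[\mathcal W,F]A\|\le C\epsilon\|gA\| .$$
Test the equation with $FA$ and take the imaginary part. Since $i[\mathcal L_0,F]=2qg^2$, we obtain with (4.4)
$$|(2q\,gA,gA)|\le Cb\,\mathsf N+C\epsilon\|gA\|^2 .$$
Next test with $\gamma g^2A$ and take the real part. The term with $i\alpha$ and the commutator $[\mathcal L_0,g]=-2iqg'$ contribute only imaginary parts. Hence
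$$|(\gamma\mathcal L_0\,gA,gA)|\le Cb\,\mathsf N+C\epsilon\|gA\|^2 .$$
By (4.3) and $\Theta\ge c\Lambda\epsilon$, these two bounds give $\mathsf N^2\le Cb\,\mathsf N+C\Lambda^{-1}\mathsf N^2$. For large $\Lambda$ we conclude $\mathsf N\le Cb$, and then $\alpha\|A\|^2\le Cb^2$ by (4.4).

Finally, $|\int_s^te^{ir\ell}dr|\le3|\ell-i\alpha|^{-1}$ for real $\ell$ and $\alpha=1/(t-s)$. The spectral theorem for $\mathcal L$ completes the proof. ∎

Lemma 4.2 bounds the first term of a perturbation series. By unitarity this controls the whole evolution. The bisection in the following proof is the one used for the Rademacher–Menshov inequality and for Young integrals.

**Lemma 4.3.** *Let $L\ge2$, and let $Z(t)$, $0\le t\le L$, be a continuous family of self-adjoint Hilbert–Schmidt operators with $\|Z(t)\|_{\rm HS}\le b$ and $\|\int_s^tZ\|_{\rm HS}\le b\sqrt{t-s}$. If $U'=-iZU$ and $U(0)=1$, then $\|U(t)-1\|_{\rm HS}\le Cb\sqrt t\,\log L$.*

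*Proof.* The number $\mathsf m=\sup_{s<t}\|U(t)-U(s)\|_{\rm HS}/\sqrt{t-s}$ is finite. Put $X(s,t)=\int_s^tZ(r)(U(r)-U(s))\,dr$. For $s<r<t$,
$$X(s,t)=X(s,r)+X(r,t)+\Big(\int_r^tZ\Big)(U(r)-U(s)).$$
The last term has trace norm at most $b\,\mathsf m\,(t-s)$. If $t-s\le1$, the same bound holds for $X(s,t)$ itself. Repeated bisection thus gives $\|X(s,t)\|_{\rm tr}\le Cb\,\mathsf m\,(t-s)\log L$.

The unitary operator $E=U(t)U(s)^*$ satisfies $E-1=-i\int_s^tZ-iX(s,t)U(s)^*$. The first term is skew-adjoint and cancels in $2-E-E^*$. Therefore
$$\|U(t)-U(s)\|_{\rm HS}^2=\operatorname{tr}(2-E-E^*)\le2\|X(s,t)\|_{\rm tr}.$$
Hence $\mathsf m^2\le Cb\,\mathsf m\log L$. ∎

### 4.2 Proof of Proposition 4.1

Let $H'=\widetilde H+W_{12}+W_{21}$. Lemmas 4.2 and 4.3, applied to $U(t)=e^{it\widetilde H}e^{-itH'}$, give
$$\int\|e^{-itH'}-e^{-it\widetilde H}\|_{\rm HS}^2\,dR\le C\epsilon^2L^{d+1}\log^2L .$$

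Since $\epsilon\ge1/L$, the buffer $\mathcal S_0$ is covered by $O(\epsilon L^d)$ cubes of side $1/L$. For a subset $E$ of one such cube and large $n$, scaling gives $\|1_E(D)\langle x/L\rangle^{-n}\|_{\rm tr}\le C$. Also $\|\langle x/L\rangle^nW\|\le C\epsilon$. Hence $\|H-H'\|_{\rm tr}\le2\|P_0W\|_{\rm tr}\le C\epsilon^2L^d$, and Duhamel's formula yields
$$\|e^{-itH}-e^{-itH'}\|_{\rm HS}^2\le2\|e^{-itH}-e^{-itH'}\|_{\rm tr}\le C\epsilon^2L^{d+1}.$$
The operator $\widetilde H$ commutes with $P_1$. Thus $\int\|[P_1,e^{-itH}]\|_{\rm HS}^2\,dR\le C\epsilon^2L^{d+1}\log^2L$.

Let $\mathcal K(\xi,\eta)$ be the kernel, in Fourier variables, of the Hilbert–Schmidt operator $e^{-itH}-e^{-itH_0}$. It is supported in $\mathcal S\times\mathcal S$. Integrating over $e$ gives
$$\iint|\mathcal K|^2\rho\le C\epsilon^2L^{d+1}\log^2L,\qquad \rho(\xi,\eta)=\int_{S^{d-1}}\int_{r_1/4}^{r_1/2}|1_{\mathcal S_1}(\xi)-1_{\mathcal S_1}(\eta)|\,dR\,de .$$
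The square of the norm in Proposition 4.1 is $\iint|\mathcal K|^2|a(\xi)-a(\eta)|^2$. It therefore suffices to show $\rho\ge c|\xi-\eta|$.

The function $\rho$ is continuous. It is positive for $\xi\neq\eta$, since for each $R$ the set $\{e:\xi\in\mathcal S_1\}$ determines $\xi$. So we may assume that $|\xi-\eta|$ is small.

There is then a spherical cap of directions $e$, of fixed radius, on which $\xi_d,\eta_d>0$ and $|\xi'|,|\eta'|\in(r_1/4,r_1/2)$. On this cap the inner integral equals
$$\big||\xi'|-|\eta'|\big|\ge c|e^T\mathsf Me|,\qquad \mathsf M=(|\xi|^2-|\eta|^2)\,\mathrm{Id}-\xi\xi^T+\eta\eta^T .$$
By equivalence of norms on quadratic forms, $\rho\ge c|\mathsf M|$. Since $\operatorname{tr}\mathsf M=(d-1)(|\xi|^2-|\eta|^2)$, we have $|\mathsf M|\ge c|\xi\xi^T-\eta\eta^T|\ge c|\xi-\eta|$. ∎

## 5 Galerkin solutions as waves in a perturbed medium

Let $\mathbb E$ be any ensemble. We choose a region $\mathcal D$ and a closed space $\mathcal V\subset H^1(\mathbb R^d)$ as follows.

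- In case (A), $\mathcal D=\Omega_k$ and $\mathcal V=V_N\cap H_0^1(\Omega_k)$.
- In case (B), $\mathcal D$ is a scaled block and $\mathcal V$ is the finite element space of its periodic mesh. If $h=0$, we take $\mathcal D=\Omega_k$ and $\mathcal V=H^1(\mathbb R^d)$.

Let $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\mathcal D)$. For $M\ge1$, let $\theta_M$ be a cutoff that vanishes for $\delta\le M$, equals one for $\delta\ge2M$, and satisfies $|\partial^\alpha\theta_M|\le C_\alpha M^{-|\alpha|}$. Put $\beta=\varepsilon+\langle\delta\rangle^{-1}$ in case (A) and $\beta=\varepsilon$ in case (B).

Write $\lambda=\kappa^2$. An operator depending on $\lambda$ belongs to $\mathcal O(\beta)$ if its kernel and all its derivatives in $x,y,\lambda$ are bounded by $C\beta(x)\langle x-y\rangle^{-n}$. Since $\beta(y)\le C\beta(x)\langle x-y\rangle$, the class is closed under adjoints, and products of two such operators belong to $\mathcal O(\beta^2)$.

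### 5.1 The effective equation

As in [12], we make the form coercive by adding a smoothing operator. Choose a radial $0\le\psi\in C_c^\infty(\mathbb R^d)$ with
$$c_\lambda(\xi):=|\xi|^2-\lambda+\psi(\xi)^2\ge c\langle\xi\rangle^2$$
for $\kappa$ in a neighborhood of $J$. Let $\mathcal C$ be the form of $c_\lambda(D)$. Let $G=c_\lambda(D)^{-1}$, and let $G_N:H^{-1}\to\mathcal V$ be its Galerkin approximation. Define the self-adjoint operators
$$\Phi=(c_\lambda^{1/2}\psi)(D),\qquad Q(\lambda)=\Phi(G-G_N)\Phi .$$
We write $\Phi_y$ for the Schwartz function $\Phi(\cdot,y)$.

**Lemma 5.1.** *$Q\in\mathcal O(\beta)$.*

*Proof.* Let $\varrho=\langle s(\cdot-y)\rangle^n$ with small $s=s(n)$. We first show
$$\|\varrho\,G_NF\|_{H^1}\le C\|\varrho F\|_{H^{-1}} . \tag{5.1}$$
For $z=G_NF$ we have $\mathcal C(\varrho z,\varrho z)=\mathcal C(z,\varrho^2z)+O(s)\|\varrho z\|_{H^1}^2$. Here the nonlocal term is handled by the rapid decay of its kernel. By (1.2), replacing $\varrho^2z$ with $I(\varrho^2z)$ causes an error of the same size. The Galerkin equation and coercivity now give (5.1). To justify the computation, one first uses the bounded weights $\varrho/(1+t\varrho)$ and lets $t\to0$.

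Let $E_y=(G-G_N)\Phi_y$. For every $z\in\mathcal V$ we have $E_y=(1-G_Nc_\lambda(D))(G\Phi_y-z)$. Take $z=I(\theta_1G\Phi_y)$ in case (A) and $z=IG\Phi_y$ in case (B). Then (1.2) and (5.1) give
$$\|\varrho E_y\|_{H^1}\le C\beta(y)^{1/2}.$$
The same bound holds for all $\lambda$-derivatives, by induction from
$$\partial_\lambda E_y=(G-G_N)(G\Phi_y+\partial_\lambda\Phi_y)+G_NE_y .$$
Galerkin orthogonality gives $Q(x,y)=\mathcal C(E_y,G\Phi_x)=\mathcal C(E_y,E_x)$, and the kernel bound follows. Derivatives in $x$ and $y$ obey the same bound because $Q$ is band-limited. ∎

For $(\kappa,u)$ in the ensemble, define
$$u_0=I(\theta_1u)\in\mathcal V,\qquad v=(c_\lambda^{-1/2}\psi)(D)\,u_0 .$$
By (3.2), the function $v$ satisfies (3.3) and $\mathbb E|\partial^\alpha v(x)|^2\le C_\alpha$.

**Lemma 5.2.** *We have*
$$(H_0-\lambda+Q(\lambda))v=f,\qquad \mathbb E|f(x)|^2\le C\langle\delta(x)\rangle^{-4}. \tag{5.2}$$
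*Let $M$ be large, and let $z\in L^2$ be supported in a set of bounded diameter on which $\delta\ge M/2$. Then*
$$\mathbb E|(u-v,z)|^2\le C(\tau+M^{-1})^2\|z\|^2 . \tag{5.3}$$

*Proof.* Let $F=(H_0-\lambda)u_0\in H^{-1}$. By (3.1), $F$ annihilates every function of the form $I(\theta_3z)$, because $u_0=u$ on its support.

We have $u_0=G_N(\psi(D)^2u_0+F)=G_N(\Phi v+F)$. Apply $\Phi$, and use $\Phi u_0=c_\lambda(D)v$ and $\Phi G\Phi=\psi(D)^2$. This gives the equation in (5.2) with
$$f(x)=\langle F,G_N\Phi_x\rangle=\langle F,G_N\Phi_x-I(\theta_3G_N\Phi_x)\rangle .$$
By (5.1), the last test function and its $\lambda$-derivative are $O(\langle\delta(x)\rangle^{-2})$ in $H^1$. Now (3.2) gives the bound on $f$.

For (5.3), note that $(u-v,z)=\langle F,z'\rangle$ with $z'=(c_\lambda+c_\lambda^{1/2}\psi)^{-1}(D)z$. This multiplier is a smooth symbol of order $-2$. Hence $\|z'-I(\theta_3z')\|_{H^1}\le C(\tau+M^{-1})\|z\|$, and likewise for the $\lambda$-derivative. Apply (3.2) again. ∎

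Proposition 4.1 requires a perturbation that does not depend on $\lambda$. We obtain one by a first-order normal form.

**Lemma 5.3.** *Let $\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ be real and equal to one for $|\xi|$ near $J$. In case (A) there are $T(\lambda)\in\mathcal O(\beta)$ and a self-adjoint $Q_0\in\mathcal O(\beta)$ with the following properties. The operator $Q_0$ is independent of $\lambda$ and has Fourier support in $\operatorname{supp}\phi\times\operatorname{supp}\phi$. The function $\tilde v=(1+T)v$ satisfies*
$$(H_0+Q_0-\lambda)\tilde v=\tilde f,\qquad\mathbb E|\tilde f(x)|^2\le C\beta(x)^4 .$$

*Proof.* After a smooth cutoff in $\lambda$, write $Q(\lambda)=\int\widehat Q(t)e^{it\lambda}dt$ for $\kappa\in J$. Then $\widehat Q(-t)=\widehat Q(t)^*$, and $\widehat Q(t)$ decays rapidly in $\mathcal O(\beta)$.

Put $m_t=\phi(D)e^{itH_0/2}$. We have $e^{it\lambda/2}-m_t=(H_0-\lambda)n_t$, where $n_t$ is a smooth multiplier whose derivatives grow polynomially in $t$. Define
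$$Q_0=\int m_t\widehat Q(t)m_t\,dt,\qquad T=\frac12\int n_t\widehat Q(t)(e^{it\lambda/2}+m_t)\,dt .$$
Both belong to $\mathcal O(\beta)$, and $Q=Q_0+(H_0-\lambda)T+T^*(H_0-\lambda)$. It follows that
$$(H_0+Q_0-\lambda)(1+T)=(1-T^*)(H_0-\lambda+Q)+Q_0T+T^*Q .$$
The last two terms belong to $\mathcal O(\beta^2)$, so (5.2) gives the claim. ∎

### 5.2 Conservation of the directional flux

**Proposition 5.4.** *Assume (A) or (B). Let $\varphi\in C_c^\infty(\mathbb R^d)$ be real, let $a$ be a test symbol, and put $A_M=\operatorname{Op}(\varphi_k\theta_Ma)$. Then*
$$\lim_{M\to\infty}\limsup_{k\to\infty}\ k^{1-d}\,\big|\mathbb E(u,i[H_0,A_M]u)\big|=0 .$$

*Proof.* Uniformly in $M$, we have $\|\nabla(\varphi_k\theta_M)\|_{W^{n,1}}\le Ck^{d-1}$. By (3.7), (1.1) and (5.3), replacing $u$ with $v$ changes the expectation by at most $C(\tau+M^{-1})k^{d-1}$. So we may work with $v$.

*Case (B).* The operator $Q$ commutes with the lattice translations. It therefore couples only frequencies that differ by a dual lattice vector, and the nonzero ones have length at least $c/\tau$. Since $Q$ is band-limited, it is a convolution for small $\tau$, with kernel bounded by $C\varepsilon\langle x-y\rangle^{-n}$.

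The commutator of $A_M$ with the translation by $y$ has trace norm at most $C|y|k^{d-1}$. Thus $\mathbb E|(v,[Q,A_M]v)|\le C\varepsilon k^{d-1}$. By (5.2),
$$(v,i[H_0+Q,A_M]v)=2\operatorname{Im}(f,A_Mv),\qquad \mathbb E|(f,A_Mv)|\le C\int_{\delta\ge M/2}\delta^{-2}\le C\frac{k^{d-1}}M .$$
This proves the claim in case (B).

*Case (A).* A Whitney partition of unity splits $\varphi_k\theta_M$ into pieces $\zeta$. Each piece is supported in a ball $B_L(x_0)$ with $cM\le L\le Ck$ and $10L\le\delta(x_0)\le CL$, and it satisfies $|\partial^\alpha\zeta|\le C_\alpha L^{-|\alpha|}$. There are $O((k/L)^{d-1})$ pieces for each dyadic $L$. With $\epsilon=\varepsilon+1/L$ and $A=\operatorname{Op}(\zeta a)$, we claim that
$$|\mathbb E(v,i[H_0,A]v)|\le C\epsilon\sqrt L\,\log L\;L^{d-1}. \tag{5.4}$$
Summing over the pieces then gives the bound $Ck^{d-1}(\varepsilon\sqrt k\log k+M^{-1/2}\log M)$. This proves the proposition, since (A) says that $\varepsilon\sqrt k\log k\to0$.

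To prove (5.4), take $x_0=0$ and note that $\epsilon^2L\le C$. Replacing $v$ with $\tilde v$ costs $O(\epsilon L^{d-1})$. By Lemma 5.3,
$$|\mathbb E(\tilde v,i[H_0+Q_0,A]\tilde v)|\le2\,\mathbb E|(\tilde f,A\tilde v)|\le C\epsilon^2L^d .$$
Both errors are admissible in (5.4). It remains to bound $\mathbb E(\tilde v,i[Q_0,A]\tilde v)$.

Choose cutoffs $\zeta_1,\zeta_2$ on the scale $L$, equal to one on $B_{2L}$ and $B_{4L}$ and supported in $B_{3L}$ and $B_{5L}$, respectively. Choose a real $\phi_1\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to one on $\operatorname{supp}\phi$. Then
$$W=\phi_1(D)\zeta_2Q_0\zeta_2\phi_1(D)$$
satisfies (4.1) when $M$ and $k$ are large. If $x$ or $y$ lies in $B_{3L}$, the kernel of $W-Q_0$ is $O(L^{-n}\langle x-y\rangle^{-n})$.

Put $H=H_0+W$, $z=\zeta\tilde v$ and $z_1=\zeta_1\tilde v$. Commutators with the cutoffs are of size $1/L$. By Lemma 5.3,
$$\mathbb E\|z\|^2\le CL^d,\qquad \mathbb E\|(H-\lambda)z\|^2\le CL^{d-2},\qquad \mathbb E\|Yz\|^2\le C\|Y\|_{\rm HS}^2 \tag{5.5}$$
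for every Hilbert–Schmidt operator $Y$. The same bounds hold for $z_1$.

Let $\mathsf J=i[W,a(D)]$. The kernel of $i[Q_0,A]-\zeta\mathsf J\zeta_1$ is bounded by $C\epsilon L^{-1}\langle x/L\rangle^{-n}\langle x-y\rangle^{-n}$. Hence
$$\mathbb E(\tilde v,i[Q_0,A]\tilde v)=\mathbb E(z,\mathsf Jz_1)+O(\epsilon L^{d-1}).$$

The operator $Y(t)=e^{itH}a(D)e^{-itH}-a(D)$ solves $Y'=\mathsf J+i[H,Y]$. Therefore
$$L\,\mathsf J=Y(L)-\int_0^Li[H-\lambda,Y(t)]\,dt .$$
We insert this identity and use (5.5) and the Cauchy–Schwarz inequality:
$$L\,|\mathbb E(z,\mathsf Jz_1)|\le CL^{d/2}\sup_{t\le L}\|Y(t)\|_{\rm HS}.$$
Proposition 4.1 now gives (5.4). ∎

## 6 Proof of Theorem 2.1

For exact solutions, reflection laws for Wigner measures are classical; see [21]. We derive them for Galerkin solutions by choosing test operators that satisfy the adjoint boundary condition. On a face, $\xi^*$ denotes the mirror image of $\xi$.

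**Lemma 6.1.** *Assume (A) or (B), and let $\mu$ be the radiance of an ensemble with sources in $\Sigma$. Then $\xi\cdot\nabla_x\mu=0$ in $\Omega$, and*
$$\mu(x,\xi^*)=\mathsf r\,\mu(x,\xi)\qquad\text{for a.e. }x\in\partial\Omega\setminus\Sigma,\ \ \xi\cdot n>0 . \tag{6.1}$$

*Proof.* Let $A_0=\operatorname{Op}(\varphi_ka)$. If $\varphi\in C_c^\infty(\Omega)$, put $A=A_0$.

Otherwise let $\varphi$ be supported in a small ball around an interior point of a face, away from $\Sigma$. Choose coordinates in which the face lies in $x_d=0$ and $n$ is the last unit vector. Take $\varphi$ even in $x_d$ and $a$ even in $\xi_d$. With the reflection $\mathcal R$ in $x_d=0$, put
$$A=\begin{cases}A_0(1-\mathcal R)&\text{on }\Gamma_D,\\ A_0(1+\mathcal R)&\text{on }\Gamma_N,\\ (D_d-\kappa)A_0(1-\mathcal R)(D_d-\kappa)&\text{on }\Gamma_R.\end{cases}$$

In each case $A$ is self-adjoint, and $Au$ satisfies the adjoint boundary condition. On $\Gamma_R$ this holds because $(D_d+\kappa)Au$ is odd. Green's formula gives $B_\kappa(u,Au)=(u,(H_0-\kappa^2)Au)$, and thus
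$$2\operatorname{Im}B_\kappa(u,Au)=(u,i[H_0,A]u). \tag{6.2}$$

Let $q_\kappa=(\xi_d-\kappa)^2$ on $\Gamma_R$ and $q_\kappa=1$ in the other cases. Write $A=\operatorname{Op}(\varphi_kq_\kappa a)+A'$. Only the restriction of kernels to $\Omega_k\times\Omega_k$ matters, and there the term containing $\mathcal R$ is supported in a boundary layer of bounded width. Hence $A'$ and $[H_0,A']$ agree there with kernels of $\|\cdot\|_*$-norm $O(k^{d-1})$ and $O(k^{d-2})$, respectively. By (3.7) and Lemma 3.2,
$$k^{1-d}\,\mathbb E(u,i[H_0,A]u)\to2(2\pi)^{-d}\int_\Omega\int\xi\cdot\nabla\varphi\;q_{|\xi|}\,a\,\mu\,d\xi\,dx . \tag{6.3}$$

Let $A_M=\operatorname{Op}(\varphi_k\theta_Mq_\kappa a)$, summed over the blocks in case (B). On $\Omega_k\times\Omega_k$, the difference $A-A_M$ agrees with a kernel of norm $O(Mk^{d-1})$. By (3.4),
$$\mathbb E|B_\kappa(u,(A-A_M)u)|\le C\tau Mk^{d-1}.$$
For large $M$, the identity (6.2) also holds for $A_M$. We apply Proposition 5.4 to the ensembles weighted with $1$, $\kappa$ and $\kappa^2$. Letting first $k\to\infty$ and then $M\to\infty$, we see that the limit in (6.3) is zero.

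For $\varphi\in C_c^\infty(\Omega)$ this says that $\xi\cdot\nabla_x\mu=0$. So $\mu$ is constant on almost every chord and has boundary values. For the other test functions, integration by parts gives
$$\int_{\partial\Omega}\varphi\int\xi_d\,q_{|\xi|}\,a\,\mu\,d\xi\,dS=0$$
for all even $a$. Hence $q_{|\xi|}\mu$ is even in $\xi_d$ on the face. On $\Gamma_R$ this reads $(|\xi|+\xi_d)^2\mu(x,\xi^*)=(|\xi|-\xi_d)^2\mu(x,\xi)$. In all three cases it is (6.1). ∎

*Proof of Theorem 2.1.* Lemma 6.1 gives (6.1) for $\mu_0$ outside $\Gamma_0$. On $\Gamma_0$ it gives (6.1) for $\mu_1=w(|\xi|)-\mu_0$. Together,
$$\mu_0(x,\xi^*)=\mathsf r\,\mu_0(x,\xi)+(1-\mathsf r)\,w(|\xi|)\,1_{\Gamma_0}(x)\qquad\text{a.e. on }\partial\Omega .$$
We iterate this relation along backward trajectories. By Poincaré recurrence, $\prod_j\mathsf r_j=0$ for almost every trajectory that meets $\Gamma_R$. Since $\mu_0$ is bounded,
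$$\mu_0(x,\xi)=w(|\xi|)\,\mathcal I(x,\xi/|\xi|)\quad\text{on almost every such trajectory.} \tag{6.4}$$

Next we remove the smoothing in the definition of the radiance. Let $\varphi\in C_c^\infty(\Omega)$, and let $a$ be a test symbol with $a(0)=1$. Lemma 3.3 gives $\mathbb E_0\|u-a(sD)u\|^2_{\operatorname{supp}\varphi_k}\le Cs^2k^d$. Letting $k\to\infty$ and then $s\to0$, we obtain
$$k^{-d}\,\mathbb E_0\int\varphi_k\,\bar u\,D^\alpha u\to(2\pi)^{-d}\iint\varphi\,\xi^\alpha\mu_0\qquad(|\alpha|\le1). \tag{6.5}$$
Since Lemma 3.3 holds up to the boundary, (6.5) extends to all smooth $\varphi$ that vanish near $\overline{\Gamma_0}$. With (3.5) and (6.4), the case $\alpha=0$ proves the assertion on $\mathcal E_N$.

For the power, (3.1), (1.2) and Lemma 3.3 give $\mathbb E_0|B_\kappa(u,\chi_ku)|\le C\tau k^{d-1}$. The imaginary part is
$$\operatorname{Im}B_\kappa(u,\chi_ku)=\operatorname{Im}\int_{\Omega_k}\bar u\,\nabla u\cdot\nabla\chi_k-\kappa\int_{k\Gamma_R}\chi_k|u|^2 .$$
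We divide by $\kappa$ and use (6.5) with the weight $1/\kappa$:
$$\mathcal P_N\to(2\pi)^{-d}\int_\Omega\int\frac{\xi}{|\xi|}\cdot\nabla\chi\;\mu_0=(2\pi)^{-d}\int_{\Gamma_R}\chi\int_{\xi\cdot n>0}\frac{\xi\cdot n}{|\xi|}(1-\mathsf r)\,\mu_0 .$$
The last integral involves only trajectories that meet $\Gamma_R$. By (6.4) it equals $\mathcal P_\infty$. The limits do not depend on the subsequence, so the whole sequence converges. ∎

## 7 Opaque meshes

We prove Theorem 2.3 by refining at random. The mechanism is one-dimensional localization at weak disorder, and Lemma 7.2 is a variant of the phase expansion in [22].

### 7.1 The one-dimensional problem

Consider the Galerkin discretization of
$$-u''-zu=0\ \text{ in }(0,k),\qquad -u'(0)-i\kappa u(0)=1,\qquad u'(k)-i\kappa u(k)=0,$$
and let $t(z)$ be the value of its solution at the right endpoint. This is a rational function of $z$. For $\operatorname{Im}z\ge0$, testing with the solution gives $\kappa(|u(0)|^2+|u(k)|^2)\le|u(0)|$, and hence $|t(z)|\le1/\kappa$.

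For $z=\xi^2>0$, eliminate the interior unknowns of an element. The condensed element matrix maps the two nodal values to the discrete outward fluxes. This defines a transfer matrix acting on the pair (value, flux).

**Lemma 7.1.** *For an element of length $l$ with $\xi l$ small, the transfer matrix is*
$$\begin{pmatrix}\cos\vartheta&Z^{-1}\sin\vartheta\\-Z\sin\vartheta&\cos\vartheta\end{pmatrix},\qquad \vartheta=\xi l\,(1+O((\xi l)^{2p})),\qquad Z=\xi\big(1+(c_p+o(1))(\xi l)^{2p}\big),$$
*with $c_p\neq0$.*

*Proof.* By symmetry, the condensed matrix has the eigenvectors $(1,1)$ and $(-1,1)$. Call the eigenvalues $D_e$ and $D_o$. The transfer matrix then has the stated form, with $Z^2=-D_eD_o$ and $\tan^2(\vartheta/2)=-D_e/D_o$.

Scale the element to $(-1,1)$ and put $s=\xi l/2$. The exact solutions with these nodal values are $\cos(sx)/\cos s$ and $\sin(sx)/\sin s$. Their eigenvalues are $-s\tan s$ and $s\cot s$.

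The Galerkin error $E$ of such a solution $u$ vanishes at the endpoints. So the discrete eigenvalue exceeds the exact one by
$$\tfrac12\int(|E'|^2-s^2|E|^2)=\tfrac12(1+o(1))\operatorname{dist}_{L^2}(u',\mathcal P_{p-1})^2 .$$
Now expand $u$ in a Taylor series. For odd $p$, the relative error of $D_e$ is a nonzero multiple of $s^{2p}$ to leading order, and that of $D_o$ is $O(s^{2p+2})$. For even $p$ the roles are reversed. ∎

Let $\mathsf T$ be the product of all transfer matrices. The boundary conditions give $t^{-1}=\mathsf T_{21}-\kappa^2\mathsf T_{12}-i\kappa(\mathsf T_{11}+\mathsf T_{22})$. Since $\mathsf T$ is real with determinant one,
$$|t|^{-2}=\mathsf T_{21}^2+\kappa^4\mathsf T_{12}^2+\kappa^2(\mathsf T_{11}^2+\mathsf T_{22}^2+2)\ge c\|\mathsf T\|^2 . \tag{7.1}$$

**Lemma 7.2.** *Let $\tau\to0$, $k\varepsilon^2\to\infty$ and $0<s<1$. One can bisect intervals of the uniform mesh of size $\tau$ at random in such a way that $\mathbf E|t(z)|^2\to0$, uniformly for $\kappa\in J$ and real $z$ with $s\le|z|\le1/s$. Here $\mathbf E$ denotes the expectation over meshes.*

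*Proof.* In this proof constants may depend on $s$. For negative $z$ the problem is coercive and the exact solution decays exponentially, so Céa's lemma gives $t(z)\to0$. Let $z=\xi^2>0$.

Fix a large $\Lambda$ and build the mesh from $n_1=\lfloor k/(\Lambda+3)\rfloor$ consecutive segments. Segment $n$ consists of $m_n$ unrefined intervals followed by $\lceil\sqrt s/\tau\rceil$ bisected ones. The $m_n$ are independent and uniformly distributed in $\{1,\dots,\lceil\Lambda/\tau\rceil\}$. The rest of $(0,k)$ is left unrefined.

Let $\vartheta_1,Z_1$ belong to the length $\tau$, and $Z_2$ to the length $\tau/2$. Represent a real pair $(u,u')$ by $Y=u-iu'/Z_1$. An unrefined interval multiplies $Y$ by $e^{i\vartheta_1}$. The bisected part of a segment acts by
$$Y\mapsto\alpha Y+b\overline Y,\qquad|\alpha|^2-|b|^2=1,\qquad |b|=\tfrac12\Big|\frac{Z_1}{Z_2}-\frac{Z_2}{Z_1}\Big|\,|\sin(\xi\sqrt s+o(1))| .$$
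Since $s\le\xi\sqrt s\le1$, Lemma 7.1 gives $c\varepsilon\le|b|\le C\varepsilon$. Summing a geometric series gives
$$|\mathbf Ee^{2ijm_n\vartheta_1}|\le C/\Lambda\qquad(j=1,2). \tag{7.2}$$

Start with $Y=1$. Let $Y_n$ be the value just before the $n$th bisected part, and put $\omega_n=Y_n/\overline{Y_n}$. Taylor expansion yields
$$|Y_{n+1}|^{-1}=|Y_n|^{-1}\Big(1-\operatorname{Re}(\alpha\bar b\,\omega_n)-\tfrac14|b|^2+\tfrac34\operatorname{Re}(\alpha^2\bar b^2\omega_n^2)+O(|b|^3)\Big),$$
$$\omega_{n+1}=e^{2im_{n+1}\vartheta_1}\,(\alpha/\bar\alpha)\,\omega_n(1+O(|b|)).$$
The error terms do not depend on $m_{n+1}$.

Put $x_n=\mathbf E|Y_n|^{-1}$ and $y_n=|\mathbf E(|Y_n|^{-1}\omega_n)|$. For large $\Lambda$ and small $b$, independence and (7.2) give
$$x_{n+1}\le(1-\tfrac15|b|^2)x_n+2|b|y_n,\qquad y_{n+1}\le C\Lambda^{-1}(y_n+|b|x_n).$$
Hence $x_n+4|b|y_n$ is multiplied by at most $1-|b|^2/8$ in each step. By (7.1),
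$$\mathbf E|t|^2\le C\,\mathbf E|t|\le Cx_{n_1}\le Ce^{-ck\varepsilon^2}\to0 .\qquad∎$$

### 7.2 Proof of Theorem 2.3

Theorem 2.1 gives $\mathcal P\to\mathcal P_\infty$. The rays that cross the cube directly show that $\mathcal P_\infty>0$.

Write $V_N=V^1\otimes V'$, where $V^1$ uses the random mesh of Lemma 7.2 and $V'$ the uniform mesh of $(0,k)^{d-1}$. On $V'$, with the $L^2$ inner product, let $\mathsf A$ be the operator of the form $(\nabla u,\nabla v)$. Let $\mathsf B\ge0$ be the operator of the boundary inner product. Put
$$\mathsf K_0=\kappa^2-\mathsf A,\qquad\mathsf K=\mathsf K_0+i\kappa\mathsf B .$$
These operators do not depend on the random mesh. Since $k\tau\to\infty$, we have $\operatorname{rank}\mathsf B\le C(k/\tau)^{d-2}=o(k^{d-1})$.

The discrete problem is that of Section 7.1 with $z$ replaced by $\mathsf K$. For $g\in V'$, the trace of $S_\kappa g$ on the face $x_1=k$ is therefore $t(\mathsf K)g$. Hence $\|t(\mathsf K)\|\le1/\kappa$ and
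$$\mathcal P_N\le Ck^{1-d}\int w(\kappa)\,\|t(\mathsf K)\|_{\rm HS}^2\,d\kappa .$$

For small $\eta>0$ we split $t(\mathsf K)=\sum_j\Pi_jt(\mathsf K)$ with the spectral projections
$$\Pi_1=1(|\mathsf K_0|<\eta),\qquad\Pi_2=1(\mathsf A>1/\eta),\qquad\Pi_3=1-\Pi_1-\Pi_2 .$$
By the min-max principle, $\mathsf A$ has $O(k^{d-1})$ eigenvalues in any fixed bounded interval.

*The part $\Pi_1$.* We have $\int_J\operatorname{rank}\Pi_1\,d\kappa\le C\eta k^{d-1}$. This part contributes at most $C\eta$.

*The part $\Pi_2$.* On the layer $k-1<x_1<k$ we have $\|\Pi_2u\|_{L^2}\le\sqrt\eta\,\|u\|_{H^1}$. The multiplicative trace inequality in $x_1$ gives $\|\Pi_2u(k,\cdot)\|^2\le C\sqrt\eta\,\|u\|_{H^1}^2$, with the norm taken over the layer. By Lemma 3.3, this part contributes at most $C\sqrt\eta$.

*The part $\Pi_3$.* Let $q(z)=z/(z+i)^2$. On the range of $\Pi_3$, the operator $q(\mathsf K_0)$ has an inverse of norm at most $C_\eta$. The difference $q(\mathsf K)-q(\mathsf K_0)$ is bounded and has rank $o(k^{d-1})$. Thus
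$$\|\Pi_3t(\mathsf K)\|_{\rm HS}^2\le C_\eta\|\Pi_3(qt)(\mathsf K)\|_{\rm HS}^2+o(k^{d-1}).$$

The Cayley transform of $\mathsf K$ is a contraction, so it has a unitary power dilation by the theorem of Sz.-Nagy [8]. For each unit vector $f\in V'$, this gives a probability measure $\nu_f$ on $\mathbb R\cup\{\infty\}$ such that
$$\|(qt)(\mathsf K)^*f\|^2\le\int|qt|^2d\nu_f .$$
The measure $\nu_f$ is independent of the random mesh. We sum over an orthonormal basis of the range of $\Pi_3$ and take expectations. Since $|q(z)|\le s$ unless $s\le|z|\le1/s$, Lemma 7.2 gives
$$\mathbf E\|\Pi_3(qt)(\mathsf K)\|_{\rm HS}^2\le C_\eta k^{d-1}\sup_{z\in\mathbb R}\mathbf E|q(z)t(z)|^2\le C_\eta k^{d-1}(s^2+o(1)).$$

Altogether, $\limsup\mathbf E\,\mathcal P_N\le C\sqrt\eta+C_\eta s^2$. The right-hand side can be made arbitrarily small. Hence the minimum of $\mathcal P_N$ over all meshes obtained by bisecting $x_1$-intervals tends to zero. ∎
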